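# A short proof that locally contractible pro-Lie groups are Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Neeb proved that a projective limit of finite-dimensional Lie groups is a Lie group modelled on a locally convex space if and only if it is locally contractible. Their proof rests on the structure theory of pro-Lie groups and of compact groups. We give a short proof of the full statement that uses neither theory. Beyond basic Lie theory and covering spaces, it needs two textbook facts about finite-dimensional Lie groups.

## 1. Introduction

A *pro-Lie group* is a projective limit

$$G=\varprojlim G_i=\Big\{g\in\prod_{i\in I}G_i:\ p_{ij}(g_j)=g_i\text{ for all }i\le j\Big\}$$

of finite-dimensional real Lie groups over a directed set $I$, with the topology induced from the product. We write $p_i\colon G\to G_i$ for the projections. The set $I$ may be uncountable, the groups may be disconnected, and the homomorphisms $p_{ij}$ need not be surjective.

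Following [HN], a topological group is *locally contractible* if some identity neighbourhood is contractible in the group, that is, its inclusion is homotopic to a constant map. Manifolds are modelled on locally convex spaces, and smoothness is meant in the usual sense of Bastiani and Milnor [GN]. The space $\mathbb R^J$ carries the product topology, so a map into it is smooth exactly when its components are.

**Theorem** (Hofmann–Neeb [HN, Theorem 1.1]). *A pro-Lie group $G$ carries a Lie group structure compatible with its topology if and only if it is locally contractible.*

The structure we construct is modelled on some $\mathbb R^J$. A map $f$ from a manifold into $G$ is smooth for this structure if and only if every $p_i\circ f$ is smooth.

### Previous work

The only proof of the general theorem known to me is the original one, to which the survey [HM15] also refers. It uses:

1. the theorem that a connected pro-Lie group is homeomorphic to the product of some $\mathbb R^J$ and a maximal compact subgroup [HM07, 12.81–12.82];
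2. the structure theory of compact connected groups, Borel's theorem on their acyclic homogeneous spaces, and Iwasawa's local splitting theorem;
3. Lie's third theorem and covering theory for pro-Lie groups [HM07, Chapters 6 and 8];
4. the Levi decomposition of pro-Lie algebras, global coordinates on simply connected prosolvable groups [HM07, Chapters 7 and 8], and the determination of the contractible simple Lie groups.

Smoothness is then checked separately for the radical, the Levi factor and the action of one on the other. For locally compact groups there are stronger results, which cover homogeneous spaces; see [HK] and the references there.

### What is new

The contribution of this paper is the proof, which uses none of 1–4. It does not even use the theorem that $G$ is the limit of its Lie quotients [HM07, Gl07].

The main step is a direct argument that a suitable limit $S$ of simply connected Lie groups is, as a space, a product of finite-dimensional Lie groups, with smooth coordinates at the finite stages (Lemma 2). This one decomposition then serves three purposes. It shows that $G$ is locally homeomorphic to $S$, it reduces local contractibility to a condition on the individual factors, and it supplies the chart.

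Several ingredients have precedents. The group $S$ is essentially Lashof's universal covering group [La]. The existence of a topological product decomposition follows from the structure theory in [HM07, Chapter 8]. Building a group along a well-ordering goes back to Pontryagin's Lie series, and closing index sets under finite dependence is a familiar device for uncountable inverse systems. The retraction argument in Step 2 below also appears in [HN, proof of Theorem 4.5].

Sections 2–5 contain the complete proof. Section 6, which is not needed for it, recovers two further results of [HN].

## 2. Two finite-dimensional facts

We write $\mathbf L$ for the Lie functor, and *1-connected* means connected and simply connected.

**(F1)** *A surjective homomorphism $\pi\colon P\to Q$ of 1-connected finite-dimensional Lie groups has a smooth section $\sigma$, not necessarily a homomorphism. Hence $(y,k)\mapsto\sigma(y)k$ is a diffeomorphism $Q\times\ker\pi\to P$, and $\ker\pi$ is 1-connected.*

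See [Va, §3.18] or [HiN, §11.1]. We recall the proof, by induction on $\dim Q$. Let $\mathfrak a$ be a maximal proper ideal of $\mathbf L(Q)$. The quotient is simple or one-dimensional, so $\mathbf L(P)\to\mathbf L(Q)/\mathfrak a$ splits, by Levi's theorem in the first case. Thus $Q=Q_1\rtimes Q_2$ with $\mathbf L(Q_1)=\mathfrak a$, and the inclusion of $Q_2$ lifts to a homomorphism into $P$. The inclusion of $Q_1$ lifts smoothly to $P$ by the induction hypothesis, applied to the 1-connected group whose Lie algebra is the preimage of $\mathfrak a$. The product of the two lifts is a section.

**(F2)** *A contractible finite-dimensional Lie group is diffeomorphic to some $\mathbb R^n$, $n\ge0$.*

Indeed, a connected Lie group is diffeomorphic to $C\times\mathbb R^n$ with $C$ a compact connected Lie group (Cartan–Malcev–Iwasawa; see [Ho, Chapter XV]). The top homology of $C$ modulo 2 is nonzero, so $C$ is a point if it is contractible.

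## 3. The group $S$

In Sections 3 and 4, $G=\varprojlim G_i$ is an arbitrary pro-Lie group. The letters $E,F$ always denote finite subsets of $I$. Put $G_F=\prod_{i\in F}G_i$ and $p_F=(p_i)_{i\in F}\colon G\to G_F$.

Each upper bound $j$ of $F$ gives a homomorphism $(p_{ij})_{i\in F}\colon G_j\to G_F$. The image of $\mathbf L(G_j)$ in $\mathbf L(G_F)$ decreases as $j$ increases. By finite-dimensionality it equals a fixed subalgebra $\mathfrak s_F$ for all sufficiently large $j$. If $E\subseteq F$, the coordinate projection maps $\mathfrak s_F$ onto $\mathfrak s_E$, as one sees by taking $j$ large enough for both.

Let $S_F$ be the 1-connected Lie group with Lie algebra $\mathfrak s_F$; the group $S_\emptyset$ is trivial. The projections and inclusions of Lie algebras integrate to homomorphisms

$$\pi_{EF}\colon S_F\to S_E,\qquad q_F\colon S_F\to G_F .$$

Each $\pi_{EF}$ is surjective. Each $q_F$ is an immersion and so has discrete kernel. Put

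$$S=\varprojlim_F S_F,\qquad\text{with projections }\pi_F\colon S\to S_F.$$

The $q_F$ are compatible, so they define a continuous homomorphism $q\colon S\to\prod_iG_i$. If $i\le k$ and $F=\{i,k\}$, then $\mathfrak s_F$ lies in the graph of $\mathbf L(p_{ik})$, so $q_F(S_F)$ lies in the graph of $p_{ik}$. Thus we have

$$q\colon S\to G,\qquad p_F\circ q=q_F\circ\pi_F .$$

The kernel of $q$ is contained in $\prod_F\ker q_F$, so it is totally disconnected.

**Lemma 1.** *Let $X$ be a topological space and let $h\colon X\times[0,1]\to G$ be continuous with $h(x,0)=1$ for all $x$. Then there is a continuous $H\colon X\times[0,1]\to S$ with $q\circ H=h$ and $H(x,0)=1$ for all $x$.*

*Proof.* Fix $F$ and take $j$ so large that $\mathbf L(G_j)$ maps onto $\mathfrak s_F$. This map integrates to $\widetilde G_j\to S_F$, where $\widetilde G_j$ is the universal cover of the identity component of $G_j$. Lift the homotopy $p_j\circ h$ to $\widetilde G_j$, starting at $1$, and map it to $S_F$. We obtain a continuous map $H_F$ with

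$$q_F\circ H_F=p_F\circ h,\qquad H_F(x,0)=1.$$

These conditions determine $H_F$, because $\ker q_F$ is discrete and $[0,1]$ is connected. Hence $\pi_{EF}\circ H_F=H_E$ for $E\subseteq F$, and we take $H=(H_F)_F$. ∎

## 4. The space $S$ is a product

**Lemma 2.** *There are 1-connected finite-dimensional Lie groups $K_a$ $(a\in I)$, a cofinal family $\mathcal F$ of finite subsets of $I$, and diffeomorphisms*

$$\Phi_F\colon S_F\to\prod_{a\in F}K_a\qquad(F\in\mathcal F)$$

*which turn the maps $\pi_{EF}$, for $E\subseteq F$ in $\mathcal F$, into coordinate projections. Consequently they induce a homeomorphism $S\to\prod_{a\in I}K_a$.*

*Proof.* Choose a well-ordering $\prec$ of $I$, unrelated to $\le$. Write $E\prec a$ if every element of $E$ strictly precedes $a$. For such $E$ and $a$ put

$$K(E,a)=\ker\big(S_{E\cup\{a\}}\to S_E\big).$$

This group is 1-connected by (F1). Its Lie algebra consists of the elements of $\mathfrak s_{E\cup\{a\}}$ whose coordinates vanish except possibly at $a$. So for $E'\subseteq E$ the projection $K(E,a)\to K(E',a)$ is injective on Lie algebras.

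*The factors.* For each $a$, choose $E_a\prec a$ for which $\dim K(E_a,a)$ is minimal, and put $K_a=K(E_a,a)$. If $E_a\subseteq E\prec a$, then by minimality the projection

$$\rho\colon K(E,a)\to K_a$$

is bijective on Lie algebras. Both groups are 1-connected, so $\rho$ is an isomorphism.

*The coordinates.* By (F1), choose a smooth section $\sigma$ of the projection $\pi\colon S_{E_a\cup\{a\}}\to S_{E_a}$, and define

$$c_a\colon S_{E_a\cup\{a\}}\to K_a,\qquad c_a(x)=\sigma(\pi(x))^{-1}x .$$

Then $c_a(xk)=c_a(x)k$ for $k\in K_a$. By composing with projections, we regard $c_a$ as a smooth map on every $S_F$ with $F\supseteq E_a\cup\{a\}$. We claim that

$$(\pi_{E,E\cup\{a\}},\,c_a)\colon S_{E\cup\{a\}}\to S_E\times K_a\quad\text{is a diffeomorphism whenever }E_a\subseteq E\prec a. \tag{1}$$

Indeed, use (F1) to parametrize $S_{E\cup\{a\}}$ as $\tau(y)k$, where $\tau$ is a smooth section, $y\in S_E$ and $k\in K(E,a)$. The map in (1) becomes

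$$(y,k)\mapsto\big(y,\ c_a(\tau(y))\,\rho(k)\big),$$

which is a diffeomorphism because $\rho$ is an isomorphism.

*The family $\mathcal F$.* Let $\mathcal F$ consist of the finite sets $F$ such that $E_a\subseteq F$ for all $a\in F$. It is closed under finite unions. By induction along $\prec$, every $a$ lies in a member of $\mathcal F$: if each of the finitely many $b\in E_a$ lies in some $F_b\in\mathcal F$, then $\{a\}\cup\bigcup_{b\in E_a}F_b$ belongs to $\mathcal F$. Thus $\mathcal F$ is cofinal.

For $F\in\mathcal F$ put $\Phi_F=(c_a)_{a\in F}$. These maps are compatible with the projections by construction. We show by induction on $|F|$ that they are diffeomorphisms, the case $F=\emptyset$ being trivial. Let $a$ be the $\prec$-largest element of $F$ and let $E=F\setminus\{a\}$. Then $E\in\mathcal F$ and $E_a\subseteq E\prec a$. So $\Phi_F$ is the diffeomorphism (1) followed by $\Phi_E\times\mathrm{id}$. ∎

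## 5. Proof of the theorem

A Lie group is locally contractible, since it has an identity neighbourhood homeomorphic to a convex set.

Conversely, let $U$ be an open identity neighbourhood of $G$, and let $h\colon U\times[0,1]\to G$ be a homotopy from a constant map to the inclusion. Replacing $h(u,t)$ by $h(u,t)h(1,t)^{-1}$, we may assume

$$h(u,0)=1,\qquad h(u,1)=u,\qquad h(1,t)=1 .$$

Use Lemma 2 to identify the space $S$ with $\prod_aK_a$, and the manifold $S_F$ with $\prod_{a\in F}K_a$ for $F\in\mathcal F$.

**Step 1: $q$ is a homeomorphism near $1$.** Let $H$ be the lift of $h$ given by Lemma 1, and put $\lambda(u)=H(u,1)$. Then $q\circ\lambda=\mathrm{id}_U$. Also $\lambda(1)=1$, because $H(1,\cdot)$ is a path in the totally disconnected group $\ker q$. Consider the continuous map

$$\delta\colon q^{-1}(U)\to\ker q,\qquad \delta(x)=\lambda(q(x))^{-1}x .$$

The space $S$ is locally connected, being a product of connected manifolds. Since $\ker q$ is totally disconnected, $\delta$ is locally constant. Hence $V=\lambda(U)=\delta^{-1}(1)$ is an open identity neighbourhood in $S$, and $q\colon V\to U$ is a homeomorphism with inverse $\lambda$. The homotopy $(v,t)\mapsto H(q(v),t)$ shows that $V$ is contractible in $S$.

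**Step 2: a chart.** The set $V$ contains an open identity neighbourhood $B=\prod_aB_a$, where $B_a$ is an open coordinate ball in $K_a$ for finitely many $a$, and $B_a=K_a$ for all other $a$.

Suppose $B_a=K_a$. Embed $K_a$ in $B$ by fixing the other coordinates, contract it in $S$, and project the homotopy to $K_a$. This shows that $K_a$ is contractible. By (F2), every $B_a$ is therefore diffeomorphic to a Euclidean space. Fix such diffeomorphisms and use them to identify $B$ with some $\mathbb R^J$. Then $W=q(B)$ is an open identity neighbourhood of $G$, and

$$\varphi=\lambda|_W\colon W\to B=\mathbb R^J$$

is a homeomorphism.

**Step 3: smoothness.** Call a map $f$ from a manifold $M$ into $G$ *weakly smooth* if every $p_i\circ f$ is smooth. Such a map is continuous. We claim that

$$f\colon M\to W\ \text{ is weakly smooth}\iff\varphi\circ f\ \text{ is smooth}. \tag{2}$$

Either condition makes $f$ continuous. For $F\in\mathcal F$ we have

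$$p_F\circ f=q_F\circ(\pi_F\circ\varphi\circ f). \tag{3}$$

The map $q_F$ is an immersion of finite-dimensional manifolds, so it has smooth local left inverses. Hence the continuous map $\pi_F\circ\varphi\circ f$ is smooth if and only if $p_F\circ f$ is. Since $\pi_F$ is the projection onto the factors indexed by $F$, and $\mathcal F$ is cofinal, this proves (2).

For $g\in G$ define $\varphi_g\colon gW\to\mathbb R^J$ by $\varphi_g(x)=\varphi(g^{-1}x)$. Left translations preserve weak smoothness, so (2) also holds for $gW$ and $\varphi_g$. One direction of (2) shows that each $\varphi_g^{-1}$ is weakly smooth. The other then shows that each $\varphi_{g'}\circ\varphi_g^{-1}$ is smooth on its open domain.

Thus the $\varphi_g$ form a smooth atlas compatible with the topology of $G$. By (2), the smooth maps into $G$ are exactly the weakly smooth ones. Applied to $\mathrm{id}_G$, this shows that every $p_i$ is smooth. Finally,

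$$p_i(xy^{-1})=p_i(x)\,p_i(y)^{-1},$$

so $(x,y)\mapsto xy^{-1}$ is weakly smooth, hence smooth. Therefore $G$ is a Lie group. ∎

## 6. Two consequences

The same construction recovers regularity [HN, Proposition 5.7] and the Lie algebra criterion of [HN, Theorem 4.5]. We do not revisit the other results of [HN], such as those on local exponentiality.

The Lie algebra of the pro-Lie group $G$ is $\mathfrak g=\varprojlim\mathbf L(G_i)$. By the definition of $\mathfrak s_F$, we have $\mathfrak g=\varprojlim_F\mathfrak s_F$ inside $\prod_i\mathbf L(G_i)$.

Recall that a Lie group $G$ is *regular* if, for each $\xi\in C^\infty([0,1],\mathbf L(G))$, the equation $\gamma'=\gamma\cdot\xi$, $\gamma(0)=1$, has a smooth solution, and $\gamma(1)$ depends smoothly on $\xi$.

**Corollary 3.** *The Lie group constructed in Section 5 has Lie algebra $\mathfrak g$ and is regular.*

*Proof.* Take $f=\mathrm{id}_W$ in (3) and differentiate at $1$. This shows that the homomorphisms $\mathbf L(p_F)$ identify $\mathbf L(G)$ topologically with $\varprojlim\mathfrak s_F=\mathfrak g$.

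Regularity now follows by a standard argument (cf. [Gl12, §9]). Finite-dimensional Lie groups are regular. Given $\xi$, let $\gamma_i$ be the solution in $G_i$ for $\mathbf L(p_i)\circ\xi$. By uniqueness of solutions, the $\gamma_i$ are compatible and define a curve $\gamma$ in $G$. Step 3, which applies equally to $M=[0,1]$, shows that $\gamma$ and $\xi\mapsto\gamma(1)$ are smooth. The curve $\gamma$ solves the equation because the maps $\mathbf L(p_i)$ separate points. ∎

For a projective limit $\mathfrak g$ of finite-dimensional Lie algebras, let $\Gamma(\mathfrak g)$ be the limit of the 1-connected Lie groups of its finite-dimensional Hausdorff quotients.

**Corollary 4.** *The following are equivalent.*

1. *$\mathfrak g$ is the Lie algebra of a locally contractible pro-Lie group.*
2. *$\Gamma(\mathfrak g)$ is locally contractible.*
3. *Only finitely many closed ideals of $\mathfrak g$ have a quotient that is finite-dimensional, simple and not isomorphic to $\mathfrak{sl}_2(\mathbb R)$.*

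*Proof.* The construction of $S$ and Lemma 2 use only a projective system of Lie algebras with limit $\mathfrak g$. Differentiating the $\Phi_F$ at $1$ turns the maps $\mathfrak g\to\mathfrak s_F$, $F\in\mathcal F$, into coordinate projections of a product, so they are surjective. Every continuous linear map from $\mathfrak g$ to a finite-dimensional space factors through one of them. Hence $S\cong\Gamma(\mathfrak g)$, and this group has Lie algebra $\mathfrak g$. So 2 implies 1, and Step 1 shows that 1 implies 2.

By Step 2, if $S$ is locally contractible then all but finitely many $K_a$ are contractible. The converse is clear from the product decomposition.

For a finite-dimensional Lie algebra $\mathfrak h$, let $\nu(\mathfrak h)$ count the simple summands of $\mathfrak h/\operatorname{rad}\mathfrak h$ not isomorphic to $\mathfrak{sl}_2(\mathbb R)$. This number is additive in short exact sequences, so (1) gives

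$$\nu(\mathfrak s_F)=\sum_{a\in F}\nu(\mathbf L(K_a))\qquad(F\in\mathcal F).$$

The supremum of the left side is finite exactly when condition 3 holds. A 1-connected finite-dimensional Lie group $K$ is contractible if and only if $\nu(\mathbf L(K))=0$. This classical consequence of the Levi and Iwasawa decompositions is recalled in [HN, Lemma 4.3], and we use it only here. Thus 2 and 3 are equivalent. ∎
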